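\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\WL}{WL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}
\def\tm#1{\item[{\rm (#1)}]}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corl}[theo]{Corollary}
\newtheorem*{prob}{Problem}

\title[The WL-dimension of circulant graphs]{The growth of the Weisfeiler--Leman dimension of circulant graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{WL-dimension} of a graph is the least $d$ for which the $d$-dimensional Weisfeiler--Leman algorithm distinguishes it from every nonisomorphic graph. Wu, Ren, and Ponomarenko showed in 2025 that it can be as large as $c\sqrt{\log n}$ for a circulant graph of order~$n$. For every $n$, we find the largest WL-dimension of a circulant graph of order $n$ up to a factor $O(\log^2 n)$. Its maximal order is $2^{(1/2+o(1))\ln n/\ln\ln n}$, so it is not bounded by any power of $\log n$. We also prove that the logarithmic upper bound of Wu and Ponomarenko for distinguishing circulant graphs from each other is tight up to a constant factor.
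\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite simple graph. The $d$-dimensional Weisfeiler--Leman algorithm ($d$-WL) computes a canonical coloring of the $d$-tuples of vertices of $\Gamma$ by iterated refinement. The \emph{WL-dimension} of $\Gamma$ is the least $d\geq 1$ such that this coloring distinguishes $\Gamma$ from every graph not isomorphic to it. Cai, F\"urer, and Immerman~\cite{CFI} proved that the WL-dimension can be linear in the number of vertices. For background, and for the connection with coherent configurations and Schur rings ($S$-rings), see~\cite{CP}.

A graph is \emph{circulant} if it is isomorphic to a Cayley graph over a cyclic group. Denote by $d(n)$ the largest WL-dimension of a circulant graph of order~$n$, and by $d_c(n)$ the least $d\geq 1$ such that $d$-WL distinguishes any two nonisomorphic circulant graphs of order~$n$. Clearly, $d_c(n)\leq d(n)$. This paper is concerned with the following question.

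\begin{prob}
Determine the growth of the WL-dimension of circulant graphs.
\end{prob}

Isomorphism of circulant graphs can be tested in polynomial time, by results of Evdokimov and Ponomarenko~\cite{EP1} and of Muzychuk~\cite{Mu}, and one might expect their WL-dimension to be small. Ponomarenko~\cite{Po} proved that $d(n)\leq 3$ if $n$ is a prime power. Wu and Ponomarenko~\cite{WP} proved that
\begin{equation}\label{wp}
d_c(n)\leq \Omega(n)+3\leq \log_2 n+3
\end{equation}
for all $n$, where $\Omega(n)$ is the number of prime factors of $n$ counted with multiplicity. In the other direction, Wu, Ren, and Ponomarenko~\cite{WRP} showed that $d(n)\geq c\sqrt{\log n}$ for a constant $c>0$ and infinitely many~$n$. To our knowledge, this is the best lower bound so far, and no general upper bound of the form $d(n)\leq n^{o(1)}$ has been obtained.

We show that $d(n)$ is governed by one arithmetic parameter. For $n=\prod_p p^{k_p}$, put
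$$\mu(n)=\Bigl\lfloor \frac12\sum_p \min\{k_p,2\}\Bigr\rfloor.$$
Equivalently, $\mu(n)$ is the largest $m$ such that $n$ is divisible by a product of two square-free numbers having $m$ prime factors each.

\begin{theo}\label{main1}
For every $n\geq 2$,
$$\frac{2^{\mu(n)-5}}{\mu(n)+1}\leq d(n)\leq 2^{\mu(n)+5}\log_2 n.$$
\end{theo}

The two bounds differ by a factor $O(\log^2 n)$. This is enough to find the maximal order of $d(n)$, including the constant in the exponent.

\begin{corl}\label{main2}
As $x\to\infty$,
$$\max_{n\leq x}d(n)=2^{(1/2+o(1))\ln x/\ln\ln x}.$$
\end{corl}

Thus, no polylogarithmic analog of Eq.~\eqref{wp} holds for $d(n)$. The lower bound comes from a stronger statement: in low dimension the algorithm cannot even recognize that a graph is circulant.

\begin{theo}\label{main3}
Let $a$ and $b$ be square-free numbers with $m\geq 7$ prime factors each, $a\equiv 1\pmod 4$, and $k=\lfloor 2^{m-2}/m\rfloor$. If $ab$ divides $n$, then there is a circulant graph of order $n$ that $(k-1)$-WL does not distinguish from some graph which is not vertex-transitive.
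\end{theo}

The same method shows that the bound in Eq.~\eqref{wp} has the right maximal order.

\begin{theo}\label{main4}
If $l=3\cdot 2^j$ with $j\geq 0$, then $d_c(105^l)\geq\lfloor l/72\rfloor$. Consequently, $\max_{n\leq x}d_c(n)=\Theta(\log x)$.
\end{theo}

Our starting point is Ryabov's construction of nonschurian $S$-rings in~\cite[Sections~9 and~10]{Ry}. He takes a cyclotomic $S$-ring whose multiplier group ties the quadratic character modulo a prime to another sign. He then glues it to other $S$-rings along common sections, in such a way that the signs cannot be matched. Gluing by generalized wreath products goes back to~\cite{EP0}. We place such cyclotomic pieces at the points of an $m$-dimensional grid and glue them along its lines. The order of the graph has only $2m$ prime factors, whereas the shortest contradiction between the signs involves $2^m$ pieces. Parity obstructions to the WL-algorithm originate in~\cite{CFI}, and the closest earlier work for circulant graphs is~\cite{WRP}. The way we derive a winning strategy from expansion is standard, cf.~\cite{ABD,BW}.

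The upper bound follows the pattern of the positive results in~\cite{Ry}: we decompose an $S$-ring into normal pieces and match the maps induced on common sections. Compatible systems of multipliers were used to compare two circulant objects in~\cite{EP3,WP}. Here the second graph is arbitrary, so the multipliers vary from vertex to vertex. The main point is that any obstruction to matching them is already visible on $2^{\mu(n)+1}$ vertices.

The paper is organized as follows. Section~2 recalls the facts on the WL-algorithm and $S$-rings that we use. Section~3 contains three lemmas on systems of equations. In Section~4, we study sections of an $S$-ring over a cyclic group. Theorem~\ref{main3} is proved in Section~5, Theorem~\ref{main1} and Corollary~\ref{main2} in Section~6, and Theorem~\ref{main4} in Section~7.

\medskip

\noindent{\bf Notation.}

\smallskip

\noindent Cyclic groups are written additively, and $\Z_n=\Z/n\Z$.

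\smallskip

\noindent For a subset $X$ of a cyclic group $G$, we put $r(X)=\{(x,y)\in G^2:~y-x\in X\}$ and $\rad(X)=\{g\in G:~g+X=X\}$. The graph with vertex set $G$ and edge relation $r(X)$ is $\cay(G,X)$.

\smallskip

\noindent The number of distinct prime divisors of $n$ is $\omega(n)$, and $\varphi$ is the Euler function.

\section{Preliminaries}

\subsection{Logic and the pebble game}

Let $\CC^k$ be first-order logic with counting quantifiers and $k$ variables, which may be reused. We write $\Gamma\equiv_k\Gamma'$ if the finite relational structures $\Gamma$ and $\Gamma'$ satisfy the same $\CC^k$-sentences.

The \emph{bijective $k$-pebble game} is played with $k$ pairs of pebbles on two structures of equal size. In each round, Spoiler lifts a pair of pebbles, Duplicator chooses a bijection $f$ between the structures, and Spoiler puts the pair on $x$ and $f(x)$ for some~$x$. Duplicator wins if the pebbled pairs form a partial isomorphism after every round.

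\begin{lemm}[\cite{CFI,He}]\label{game}
Let $k\geq 2$. Then $\Gamma\equiv_k\Gamma'$ if and only if Duplicator has a winning strategy in the bijective $k$-pebble game. For graphs, this holds if and only if $(k-1)$-WL does not distinguish $\Gamma$ and $\Gamma'$.
\end{lemm}

Suppose that $\Gamma\equiv_k\Gamma'$, and add to both structures the relations defined by the same $\CC^k$-formulas. Substituting the formulas for the new symbols shows that the expanded structures are again $\equiv_k$-equivalent. We call this the \emph{transfer principle}.

\subsection{$S$-rings}

Let $G$ be a finite cyclic group. An \emph{$S$-ring} over $G$ is a subring $\cA$ of the integral group ring that is spanned by the sums of the classes of a partition of $G$. The partition must contain $\{0\}$ and be invariant under $g\mapsto -g$. Its classes are the \emph{basic sets}, their number is the \emph{rank}, and their unions are the \emph{$\cA$-sets}. A subgroup which is an $\cA$-set is an \emph{$\cA$-subgroup}. Sums and intersections of $\cA$-subgroups are $\cA$-subgroups, and so are $\langle X\rangle$ and $\rad(X)$ for an $\cA$-set~$X$. The least $\cA$-subgroup containing $g$ is denoted by $[g]$. It is generated by the basic set containing~$g$.

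If $L\leq U$ are $\cA$-subgroups, then $U/L$ is an \emph{$\cA$-section}. The images of the basic sets lying in $U$ are the basic sets of an $S$-ring $\cA_{U/L}$ over $U/L$. We say that $\cA$ is
\begin{itemize}
\item a \emph{nontrivial generalized wreath product} if there is an $\cA$-section $U/L$ with $L\neq 0$ and $U\neq G$ such that $L\leq\rad(X)$ for all basic sets $X$ outside $U$;
\item the \emph{tensor product} of $S$-rings over $G_0,\ldots,G_j$ if $G=G_0\times\cdots\times G_j$ and the basic sets of $\cA$ are the products of their basic sets;
\item \emph{cyclotomic} if its basic sets are the orbits of a subgroup of $\aut(G)$;
\item \emph{normal} if every permutation of $G$ preserving $r(X)$ for all basic sets $X$ is affine, i.e. has the form $x\mapsto tx+g$ with $t$ coprime to $|G|$.
\end{itemize}
The $S$-ring has \emph{trivial radical} if $\rad(X)=0$ for the basic sets $X$ containing a generator of~$G$.

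The next lemma combines two standard facts. The coherent closure of a Cayley graph corresponds to an $S$-ring~\cite{CP}, and its basis relations are the $\CC^3$-types of pairs~\cite{CFI}.

\begin{lemm}\label{closure}
For $\Gamma=\cay(G,T)$, there is an $S$-ring $\cA=\WL(\Gamma)$ over $G$ such that $T$ is an $\cA$-set and, for every $\cA$-set $X$, the relation $r(X)$ is defined in $\Gamma$ by a $\CC^3$-formula.
\end{lemm}

\begin{lemm}[Schur, see {\cite[Theorem~23.9]{Wi}}]\label{schur}
If $X$ is an $\cA$-set and $t$ is coprime to $|G|$, then $tX=\{tx:~x\in X\}$ is an $\cA$-set.
\end{lemm}

We need the Leung--Man structure theorem~\cite{LM1,LM2} in the form given by Evdokimov and Ponomarenko.

\begin{lemm}[{\cite[Theorems~4.1 and~4.2]{EP2}}]\label{structure}
Let $\cA$ be an $S$-ring over a cyclic group.
\begin{enumerate}
\tm{1} If $\cA$ is not a nontrivial generalized wreath product, then it is the tensor product of a normal $S$-ring with trivial radical and some (possibly no) $S$-rings of rank~$2$.
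\tm{2} If $\cA$ is normal, then it is cyclotomic.
\end{enumerate}
\end{lemm}

The last result of this section is used only for Theorem~\ref{main4}. A \emph{generalized multiplier} of $\prod_p\Z_{p^{k_p}}$ is a permutation acting on each factor by
$$\sum_j x_jp^j\mapsto\sum_j t_{p,j}x_jp^j,\qquad 0\leq x_j<p,$$
where the integers $t_{p,j}$ are coprime to~$p$.

\begin{lemm}[\cite{Mu}]\label{muz}
If the graphs $\cay(G,T)$ and $\cay(G,T')$ over $G=\prod_p\Z_{p^{k_p}}$ are isomorphic, then some generalized multiplier maps $T$ onto~$T'$.
\end{lemm}

\section{Systems of equations}

\subsection{Locally consistent systems}

Let $Q$ and $\Lambda$ be finite sets, and let a set $\partial u\subseteq\Lambda$ be given for each $u\in Q$. For $F\subseteq Q$, denote by $\partial F$ the set of elements lying in an odd number of the sets $\partial u$, $u\in F$. Suppose that, for some $\eta>0$ and $\rho\geq 1$,
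\begin{equation}\label{expand}
|\partial F|\geq\eta|F|\quad\text{whenever}\quad |F|\leq\rho.
\end{equation}
Put $w=\eta\rho/2$ and fix $\eps:Q\to\{\pm1\}$. A map $s:I\to\{\pm1\}$, where $I\subseteq\Lambda$ and $|I|\leq w$, is called \emph{consistent} if
$$\prod_{\ell\in\partial F}s(\ell)=\prod_{u\in F}\eps(u)\quad\text{whenever}\quad |F|\leq\rho\ \text{ and }\ \partial F\subseteq I.$$
In particular, $\prod_{\ell\in\partial u}s(\ell)=\eps(u)$ if $\partial u\subseteq I$. The empty map is consistent by Eq.~\eqref{expand}, and restrictions of consistent maps are consistent.

\begin{lemm}\label{extend}
If $I\subseteq I'\subseteq\Lambda$ and $|I'|\leq w$, then every consistent map on $I$ extends to a consistent map on~$I'$.
\end{lemm}

\begin{proof}
We regard the subsets of a set as a group under symmetric difference. Let $\mathcal F$ consist of all $F$ with $|F|\leq\rho$ and $\partial F\subseteq I'$. By Eq.~\eqref{expand}, each member of $\mathcal F$ has size at most $\rho/2$. So $\mathcal F$ is a group, and $\partial$ is an injective homomorphism on it. Hence $\partial F\mapsto\prod_{u\in F}\eps(u)$ is a character of the subgroup $\partial\mathcal F$ of $2^{I'}$. A consistent map on $I$ defines a character of $2^I$ that agrees with this one on $2^I\cap\partial\mathcal F$. The two characters have a common extension to $2^{I'}$, and its values on singletons give the required map.
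\end{proof}

\subsection{Systems on a grid}

A \emph{line of direction $i$} in a finite set $Q=Q_1\times\cdots\times Q_m$, where all $|Q_i|\geq 2$, is obtained by fixing all coordinates but the $i$th. Let $\ell_i(u)$ be the line of direction $i$ through~$u$. The following is the usual entropy argument for edge-isoperimetric inequalities (Han's inequality~\cite{Han}).

\begin{lemm}\label{grid}
If $\partial u=\{\ell_1(u),\ldots,\ell_m(u)\}$, then Eq.~\eqref{expand} holds with $\eta=1$ and $\rho=2^{m-1}$.
\end{lemm}

\begin{proof}
Let $F\neq\varnothing$, let $\xi$ be a uniformly random point of $F$, and let $t_i$ be the number of lines of direction $i$ meeting $F$ exactly once. Given the coordinates of $\xi$ other than the $i$th, the point $\xi$ is uniform on $F\cap\ell_i(\xi)$. This set has at least two elements with probability $1-t_i/|F|$. By the chain rule for entropy,
$$\log_2|F|=\mathrm H(\xi)\geq\sum_i\mathrm H(\xi_i\mid\xi_j,\ j\neq i)\geq m-\frac1{|F|}\sum_it_i.$$
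Thus, $|\partial F|\geq\sum_it_i\geq|F|(m-\log_2|F|)$, and the lemma follows.
\end{proof}

Now let $W=\prod_{\tau\in\Theta}W_\tau$ be a finite nonempty product. Let $B$ be an abelian group. For each $q$ in a finite index set, let $B_q\leq B$ and $I_q\subseteq\Theta$. A function $\eps:W\to B$ \emph{splits} on $F\subseteq W$ if its restriction to $F$ is a sum of functions $\phi_q:F\to B_q$ such that $\phi_q(y)$ depends only on the coordinates of $y$ in~$I_q$.

\begin{lemm}\label{cube}
Suppose that there are no $\tau_1,\ldots,\tau_{m+1}$ and $q_1,\ldots,q_{m+1}$ such that $\tau_i\notin I_{q_j}$ exactly when $i=j$. If $\eps$ splits on every set of size at most $2^m$, then it splits on~$W$.
\end{lemm}

\begin{proof}
Fix an element $0$ in each $W_\tau$. Let $\pi_\tau$ be the operator on functions $W\to B$ that replaces the coordinate $\tau$ of the argument by~$0$. These operators commute, so
$$\eps=\sum_{J\subseteq\Theta}\eps_J,\qquad\text{where}\quad\eps_J=\prod_{\tau\in J}(1-\pi_\tau)\prod_{\tau\notin J}\pi_\tau\,\eps.$$
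The function $\eps_J$ depends only on the coordinates in $J$. Put $E(J)=\{q:~J\subseteq I_q\}$ and $B(J)=\sum_{q\in E(J)}B_q$. It suffices to show that $\eps_J$ takes values in $B(J)$. Indeed, we may then fix for each element of $B(J)$ a decomposition into summands from the groups $B_q$, $q\in E(J)$, and this splits $\eps_J$ on~$W$.

Choose a minimal $J_0\subseteq J$ with $E(J_0)=E(J)$. For every $\tau\in J_0$, there is $q$ with $J_0\setminus I_q=\{\tau\}$. So $|J_0|\leq m$. Each value of $\psi=\prod_{\tau\in J_0}(1-\pi_\tau)\eps$ is an alternating sum of values of $\eps$ on a set $F$ of size at most $2^m$. Substitute a splitting $\eps=\sum_q\phi_q$ on $F$ into this sum. If $q\notin E(J_0)$, then $\phi_q$ does not depend on some coordinate in $J_0$, and its terms cancel in pairs. Therefore $\psi$ takes values in $B(J)$. The same is true for $\eps_J$, which is obtained from $\psi$ by applying further operators $\pi_\tau$ and $1-\pi_\tau$.
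\end{proof}

\section{Rigid sections}

In this section, $G$ is cyclic of order $n\geq2$, $\Gamma=\cay(G,T)$, $\cA=\WL(\Gamma)$, and
$$\mu=\mu(n),\qquad s=\lceil2^{\mu+4}\ln n\rceil.$$
An $\cA$-section $N$ is called \emph{rigid} if $\cA_N$ is normal and has trivial radical.

\subsection{Basic sets and resolving tuples}

\begin{lemm}\label{basic}
Let $X$ be a basic set and $V=\langle X\rangle$. Then there is a rigid section $V/L$ such that $X=\{g\in X+L:~[g]=V\}$.
\end{lemm}

\begin{proof}
Put $R=\rad(X)$. The basic set $X/R$ generates $V/R$ and has trivial radical. So $\cA_{V/R}$ is not a nontrivial generalized wreath product. Let $V/R=G_0\times\cdots\times G_j$ be the decomposition from Lemma~\ref{structure}(1), with $G_0$ carrying the normal factor. Since $X/R$ generates $V/R$, it has the form
$$X_0\times(G_1\setminus\{0\})\times\cdots\times(G_j\setminus\{0\}).$$
Define $L$ by $L/R=G_1\times\cdots\times G_j$. Then $V/L$ is rigid. If $g\in X+L$, then the $G_0$-component of $g+R$ lies in $X_0$. If also $[g]=V$, then none of the other components is zero, and hence $g\in X$. The reverse inclusion is clear.
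\end{proof}

The next proof uses Babai's method of distinguishing pairs by random points~\cite{Ba}.

\begin{lemm}\label{resolve}
Let $N$ be a rigid section. Then there are $z_1,\ldots,z_s\in N$ such that each $c\in N$ is determined by the sequence of basic sets of $\cA_N$ containing $c-z_1,\ldots,c-z_s$.
\end{lemm}

\begin{proof}
Identify $N$ with $\Z_h$. By Lemma~\ref{structure}(2), the basic sets are the orbits of a group $K$ of units. For $d\in N$, let $\beta(d)$ be the proportion of $z\in N$ such that $z$ and $z+d$ lie in different orbits. Then $\beta(d+d')\leq\beta(d)+\beta(d')$, and $\beta(td)=\beta(d)$ for every unit~$t$.

Let $P=\langle d\rangle$ have prime order $p$. We claim that every orbit meets $1+P$ in at most $(p+1)/2$ elements. Suppose first that $p^2$ divides $h$. Then $1+P$ is a multiplicative group of order $p$. It is not contained in $K$, because otherwise $P\leq\rad(K)$. So its elements lie in distinct orbits. Suppose now that $p^2$ does not divide $h$. Then $N=\Z_p\times\Z_{h/p}$, and $1+P=\Z_p\times\{1\}$ is partitioned into the orbits of $K_p=K\cap(\Z_p^*\times\{1\})$. The claim is clear unless $p\geq5$ and $|K_p|=p-1$. In that case every permutation of the first coordinate preserves all basis relations, contrary to normality.

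The number $\beta(d)$ is the probability that two random distinct elements of a random $P$-coset lie in different orbits. By the claim, this probability is at least $1/2$ for the coset $1+P$, and hence for every coset containing a unit. Therefore $\beta(d)\geq\varphi(h)/(2h)$.

If $d$ has composite order, then some element of prime order is a difference of two generators of $\langle d\rangle$. (Use an odd prime divisor of the order if there is one.) Since $\omega(n)\leq2\mu+1$, we obtain for every $d\neq0$ that
$$\beta(d)\geq\frac{\varphi(h)}{4h}\geq\frac1{4(\omega(n)+1)}\geq2^{-\mu-3}.$$
Choose $z_1,\ldots,z_s$ independently and uniformly. Two given distinct elements have the same sequence of basic sets with probability at most $\exp(-2^{-\mu-3}s)\leq n^{-2}$. There are fewer than $n^2$ pairs, so a suitable choice exists.
\end{proof}

\subsection{Sections attached to prime powers}

Let $D$ be the set of prime powers $q>1$ dividing~$n$, so that $|D|=\Omega(n)$. A section $V/L$ \emph{covers} $q\in D$ if $q$ divides $|V|$ but not $|L|$. Let $L_q$ be the largest $\cA$-subgroup whose order is not divisible by $q$, and $V_q$ the least $\cA$-subgroup whose order is divisible by~$q$. These are the analogs of the groups $H_1$ and $P_1$ in~\cite[Section~5]{Ry}. The group $L_q^+=L_q+V_q$ is the least $\cA$-subgroup properly containing~$L_q$.

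Write $q\sim q'$ if $L_q=L_{q'}$. This means that $q$ and $q'$ divide the orders of the same $\cA$-subgroups. The section $L_q^+/L_q$ covers $q'$ if and only if $L_q\leq L_{q'}$ and $L_q^+\nleq L_{q'}$, that is, if and only if $q'\sim q$. Let $\Theta$ be the set of $\sim$-classes, and put $n_\tau=|L_q^+/L_q|$ for $q\in\tau\in\Theta$. It follows that
\begin{equation}\label{product}
\prod_{\tau\in\Theta}n_\tau=n.
\end{equation}

Call $q\in D$ \emph{regular} if it is covered by a rigid section, and \emph{singular} otherwise. This depends only on the class of~$q$. Suppose that a rigid section $V/L$ covers a power $q$ of a prime~$p$. By Lemma~\ref{structure}(2), all subgroups between $L$ and $V$ are $\cA$-subgroups. So $V\cap L_q$ is the largest subgroup of $V$ whose order is not divisible by $q$. Hence the $p$-part of $|L_q|$ is $q/p$, and $(V+L_q)/L_q$ is a nontrivial $p$-group. As $G/L_q$ is cyclic, the groups $V+L_q$ obtained in this way form a chain.

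For regular $q$, let $U_q$ be the largest group in this chain. For singular $q$, put $U_q=L_q^+$. In both cases $U_q\geq L_q^+$, and we put $S_q=U_q/L_q$.

\begin{lemm}\label{chain}
Let $q,pq\in D$ be powers of a prime $p$. Then $L_q\leq L_{pq}$, $U_q\leq U_{pq}$, and one of the following statements holds:
\begin{enumerate}
\tm{1} $U_q\leq L_{pq}$;
\tm{2} $q$ and $pq$ are regular;
\tm{3} $q$ and $pq$ are singular and $q\sim pq$.
\end{enumerate}
\end{lemm}

\begin{proof}
The first inclusion is obvious, and Statement~(1) implies the second. Suppose that Statement~(1) fails. Then $S_q$ covers $pq$. If $q$ is singular, this gives $q\sim pq$ and $U_q=U_{pq}$. Otherwise $U_q=V+L_q$ for a rigid section $V/L$ covering $q$, and this section also covers $pq$. So $pq$ is regular and $U_q\leq V+L_{pq}\leq U_{pq}$.
\end{proof}

The next lemma is the source of the parameter $\mu(n)$ in the upper bound.

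\begin{lemm}\label{breadth}
Let $m\geq2$ and $q_1,\ldots,q_m,q_1',\ldots,q_m'\in D$. Suppose that $q_i'$ divides $|U_{q_j}|$ exactly when $i=j$. Then $m\leq\mu$.
\end{lemm}

\begin{proof}
No $q_i'$ divides another one, so the $q_i'$ are powers of distinct primes. The groups $U_{q_j}$ are pairwise incomparable, so the $q_j$ are powers of distinct primes by Lemma~\ref{chain}.

Assume that $q_i'=q_j$. Since $q_j$ divides $|U_{q_j}|$, we have $i=j$. For $l\neq j$, the number $q_j$ does not divide $|U_{q_l}|$. Then $U_{q_l}\leq L_{q_j}\leq U_{q_j}$, a contradiction. Thus, the $2m$ prime powers are distinct, and at most two of them are powers of the same prime. This gives $2m\leq\sum_p\min\{k_p,2\}$.
\end{proof}

\subsection{Definability}

Let $q$ be regular, and fix a generator $e_q$ of $S_q$. For $g\in S_q$, let $R_{q,g}$ be the set of quadruples $(a,b,x,y)$ of elements of one $U_q$-coset such that some automorphism of $S_q$ takes $b-a+L_q$ to $e_q$ and $y-x+L_q$ to~$g$.

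\begin{lemm}\label{define}
The relation $R_{q,g}$ is defined in $\Gamma$ by a $\CC^{s+8}$-formula.
\end{lemm}

\begin{proof}
Let $N=V/L$ be a rigid section covering $q$ with $U_q=V+L_q$. Since $L\leq L_q$, there is a natural epimorphism $N\to S_q$. Take $z_1,\ldots,z_s$ from Lemma~\ref{resolve}. For $c\in N$, Lemma~\ref{closure} gives a formula $\alpha_c(x,y)$ saying that $y-x\in V$ and that $y-x+L$ lies in the basic set of $\cA_N$ containing $c$. For $\bar u=(u_1,\ldots,u_s)$, put
$$\theta_c(\bar u,x)=\bigwedge_{i=1}^s\alpha_{c-z_i}(u_i,x).$$
For given $\bar u$ and $x$, this holds for at most one $c$, which we denote by $\kappa(x)$.

Call $\bar u$ a \emph{chart} if $\kappa$ is defined on all of $u_1+V$ and $\alpha_{\kappa(y)-\kappa(x)}(x,y)$ holds for all $x,y\in u_1+V$. This is expressed with $s+2$ variables. Every coset $x_0+V$ carries a chart: take $u_i\in x_0+z_i$. For a chart, $\kappa$ induces a bijection $(u_1+V)/L\to N$ that preserves the basis relations of $\cA_N$. By normality, there is $t$ coprime to $|N|$ such that $\kappa(y)-\kappa(x)=t(y-x)+L$ for all $x,y\in u_1+V$.

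Therefore $(a,b,x,y)\in R_{q,g}$ if and only if there are a chart $\bar u$ and elements $a',b',x',y'$ of $u_1+V$ with the following two properties. They are congruent to $a,b,x,y$ modulo $L_q$, and some automorphism of $S_q$ takes the images of $\kappa(b')-\kappa(a')$ and $\kappa(y')-\kappa(x')$ to $e_q$ and $g$, respectively. The last condition is a Boolean combination of the formulas $\theta_c$. In total, $s+8$ variables are used.
\end{proof}

\section{Proof of Theorem~\ref{main3}}

Write $a=p_1\cdots p_m$ and $b=q_1\cdots q_m$ as products of primes. Since $m\geq2$, we can order them so that $p_i\neq q_i$ for all~$i$. Put
$$P=\Z_{p_1}\times\cdots\times\Z_{p_m},\qquad Q=\Z_{q_1}\times\cdots\times\Z_{q_m}.$$
Let $\chi_i$ be the Legendre symbol modulo $p_i$, and put $\chi(x)=\prod_i\chi_i(x_i)$ for $x\in P$. As $a\equiv1\pmod4$, we have $\chi(-x)=\chi(x)$.

Given $\eps:Q\to\{\pm1\}$, define a graph $\Gamma_\eps$ on $Q\times P$. Vertices $(u,x)$ and $(v,y)$ are joined by
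\begin{itemize}
\item an \emph{inner} edge if $u=v$ and $\chi(x-y)=\eps(u)$;
\item an \emph{outer} edge if $u$ and $v$ differ in exactly one coordinate $i$, and $x_i=y_i$.
\end{itemize}
The sets $\{u\}\times P$ are called \emph{fibers}. Each fiber carries a cyclotomic graph, and the fibers over a line of direction $i$ are glued along their common quotient $\Z_{p_i}$. We write $\Gamma_1$ when $\eps$ is identically~$1$.

\begin{lemm}\label{circ}
The graph $\Gamma_1$ is circulant, and its inner edges are defined by a $\CC^3$-formula.
\end{lemm}

\begin{proof}
We identify $Q\times P$ with a cyclic group $G$ of order $ab$, one prime at a time. For a prime dividing only one of $a$ and $b$, use the corresponding coordinate. For a prime $p=p_i=q_j$, identify the pair $(u_j,x_i)$ with $u_j+px_i\in\Z_{p^2}$, where $0\leq u_j,x_i<p$.

The fibers become the cosets of the subgroup $A$ of order $a$, and the difference of $(u,x)$ and $(u,y)$ is $(0,x-y)$. Let $H_i\leq G$ be the subgroup of order $aq_i/p_i$. Since $p_i\neq q_i$, the difference of $(u,x)$ and $(v,y)$ lies in $H_i$ if and only if $x_i=y_i$ and $u_j=v_j$ for all $j\neq i$. Thus, $\Gamma_1=\cay(G,T)$, where
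$$T=T_0\cup\bigcup_i(H_i\setminus A),\qquad T_0=\{(0,x):~\chi(x)=1\}.$$
Choose $t$ coprime to $ab$ with $\prod_i\chi_i(t)=-1$. Then $T_0=T\setminus tT$, and it remains to apply Lemmas~\ref{closure} and~\ref{schur}.
\end{proof}

\begin{lemm}\label{equiv}
For every $\eps$, we have $\Gamma_1\equiv_k\Gamma_\eps$, even if inner and outer edges are given different colors.
\end{lemm}

\begin{proof}
By Lemma~\ref{grid}, we may use Lemma~\ref{extend} for the lines of $Q$ with $w=2^{m-2}\geq km$. Put $\nu_i(1)=1$, and let $\nu_i(-1)$ be a nonresidue modulo $p_i$. If a consistent map $s$ is defined on $\partial u$, put
$$f_s(u,x)=(u,x'),\qquad\text{where}\quad x_i'=\nu_i(s(\ell_i(u)))\,x_i.$$
On the fiber over $u$, the map $f_s$ is a bijection that multiplies $\chi(x-y)$ by $\prod_is(\ell_i(u))=\eps(u)$. On two fibers over a line of direction $i$, it multiplies the $i$th coordinates by the same number. So $f_s$ is a color-preserving partial isomorphism from $\Gamma_1$ to~$\Gamma_\eps$.

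Let $I$ be the set of lines through the first components of the pebbled vertices. Duplicator maintains a consistent map $s$ on $I$ such that the position is a restriction of $f_s$. When a pair of pebbles is lifted, she restricts $s$ to the new set $I$. For every $u\in Q$, we then have $|I\cup\partial u|\leq km$, so she can choose a consistent extension $s_u$ of $s$ to $I\cup\partial u$. She plays the bijection that equals $f_{s_u}$ on the fiber over $u$. If Spoiler chooses a vertex of this fiber, she continues with~$s_u$.
\end{proof}

From now on, let $\eps(0)=-1$ and $\eps(u)=1$ for $u\neq0$.

\begin{prop}\label{notvt}
The graph $\Gamma_\eps$ is not vertex-transitive.
\end{prop}

\begin{proof}
Let $f$ be an automorphism of $\Gamma_\eps$. Since $m\geq7$, we have $k\geq3$. By Lemma~\ref{equiv}, the formula from Lemma~\ref{circ} also defines the inner edges of $\Gamma_\eps$. So $f$ preserves them. The fibers are the connected components of the graph of inner edges, because every $x$ with $\chi(x)\neq0$ generates $P$. Hence $f$ induces a permutation $\pi$ of $Q$ that preserves collinearity. The lines are the maximal sets of pairwise collinear points, and lines of different directions have different sizes. Thus, $\pi$ maps each line to a line of the same direction.

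Vertices $(u,x)$ and $(u,y)$ have a common neighbor in another fiber over $\ell_i(u)$ if and only if $x_i=y_i$. Therefore
$$f(u,x)=\bigl(\pi(u),(f_{u,1}(x_1),\ldots,f_{u,m}(x_m))\bigr)$$
for some permutations $f_{u,i}$ of $\Z_{p_i}$. As $f$ preserves the outer edges, $f_{u,i}$ depends only on $\ell_i(u)$. Put $s(\ell_i(u))=\chi_i(f_{u,i}(1)-f_{u,i}(0))\in\{\pm1\}$. The vertices $(u,(1,\ldots,1))$ and $(u,(0,\ldots,0))$ are adjacent if and only if their images are. This means that
$$\eps(u)\,\eps(\pi(u))=\prod_{i=1}^ms(\ell_i(u)).$$

Let $F\subseteq Q$ be a product of $m$ two-element sets. Every line meets $F$ in $0$ or $2$ points, so $\prod_{u\in F}\eps(u)\eps(\pi(u))=1$. Hence $F$ contains both or neither of $0$ and $\pi^{-1}(0)$. Choose $i$ with $q_i\geq3$ and $v\in Q$ with $v_i\neq0$. Some such $F$ contains $0$ but not $v$. So no automorphism maps the fiber over $v$ to the fiber over~$0$.
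\end{proof}

The disjoint union of $n/(ab)$ copies of $\Gamma_1$ is a circulant graph of order $n$. The union of the same number of copies of the connected graph $\Gamma_\eps$ is not vertex-transitive. Playing in each copy separately, Duplicator wins the $k$-pebble game on these unions. Theorem~\ref{main3} now follows from Lemma~\ref{game}.

\section{Proof of Theorem~\ref{main1}}

\subsection{The lower bound}

Put $\mu=\mu(n)$. The bound is less than $1$ if $\mu\leq8$, so let $\mu\geq9$. There are square-free $a_0$ and $b_0$ with $\mu$ prime factors each whose product divides $n$. Take $\mu-1$ odd prime divisors of $a_0$. If their product is $3$ modulo $4$, discard one of them that is $3$ modulo~$4$. This gives a divisor $a\equiv1\pmod4$ of $a_0$ with $m\geq\mu-2$ prime factors. Let $b$ be a divisor of $b_0$ with $m$ prime factors. By Theorem~\ref{main3},
$$d(n)\geq\lfloor2^{m-2}/m\rfloor\geq2^{m-3}/m\geq2^{\mu-5}/(\mu+1).$$

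\subsection{Coordinates}

We turn to the upper bound and keep the notation of Section~4. Put $k=\lfloor2^{\mu+5}\log_2n\rfloor$ and $t=2^{\mu+1}$. Then
\begin{equation}\label{budget}
k\geq s+8\qquad\text{and}\qquad k\geq t(2\Omega(n)+1)+1.
\end{equation}
Let $\Gamma'$ be a graph with vertex set $W$ such that $\Gamma'\equiv_k\Gamma$. By Lemma~\ref{game}, it suffices to prove that $\Gamma'\cong\Gamma$.

Denote by $r'(X)$ and $R'_{q,g}$ the relations defined in $\Gamma'$ by the formulas from Lemmas~\ref{closure} and~\ref{define}. The transfer principle gives the following facts. The relations $r'(X)$, where $X$ runs over the basic sets, partition $W^2$. For any $\cA$-set $Y$, the relation $r'(Y)$ is the union of those with $X\subseteq Y$. The relation $r'(\{0\})$ is the diagonal, and $r'(T)$ is the edge relation. For an $\cA$-subgroup $H$, the relation $r'(H)$ is an equivalence with classes of size $|H|$, which we call \emph{$H$-classes}. In particular, $|W|=n$.

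Let $\tau\in\Theta$ and $q\in\tau$. Inside every $L_q^+$-class, number the $L_q$-classes arbitrarily by the elements of $\Z_{n_\tau}$. For $y\in W$, let $y_\tau$ be the number of the $L_q$-class of~$y$.

\begin{lemm}\label{coord}
The map $y\mapsto(y_\tau)_{\tau\in\Theta}$ is a bijection from $W$ to $\prod_\tau\Z_{n_\tau}$. Vertices $y$ and $z$ lie in one $H$-class if and only if $y_\tau=z_\tau$ for all $\tau$ whose members do not divide~$|H|$.
\end{lemm}

\begin{proof}
We begin with the second statement. If $q$ does not divide $|H|$, then $H\leq L_q$. This proves necessity. Conversely, let $(y,z)\in r'(X)$ for a basic set $X$ such that $V=\langle X\rangle\nleq H$. Among the $q\in D$ dividing $|V|$ but not $|H|$, choose one with $L_q$ maximal. Then $V\leq L_q^+$. Indeed, otherwise some $q'$ divides $|V|$ but not $|L_q^+|$, and $L_{q'}\geq L_q^+>L_q\geq H$, contrary to the choice of $q$. So $y$ and $z$ lie in one $L_q^+$-class and in different $L_q$-classes. Hence $y_\tau\neq z_\tau$ for the class $\tau$ of~$q$.

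Taking $H=0$ shows that the map is injective. It is bijective by Eq.~\eqref{product}.
\end{proof}

\subsection{Frames}

Let $q\in D$, and let $\Delta$ be a $U_q$-class. A map $\delta:\Delta^2\to S_q$ is a \emph{difference function} if $\delta(x,y)+\delta(y,z)=\delta(x,z)$ for all $x,y,z\in\Delta$, and $\delta(x,y)=0$ exactly when $x$ and $y$ lie in one $L_q$-class.

Let $q$ be regular, and let $a,b\in\Delta$ satisfy $(a,b,a,b)\in R'_{q,e_q}$. The \emph{$q$-frame} on $\Delta$ \emph{named} by $(a,b)$ is given by
$$\delta(x,y)=g\quad\Longleftrightarrow\quad(a,b,x,y)\in R'_{q,g}.$$
Suppose that for each regular $q$ we have a $q$-frame $\delta_q$ on the $U_q$-class of a vertex $y$. The family $(\delta_q)$ is \emph{admissible at $y$} if the following holds: whenever $X$ is a basic set and $(y,z)\in r'(X)$, there is $g\in X$ such that
\begin{equation}\label{adm}
\delta_q(y,z)=g+L_q\quad\text{for all regular $q$ with $X\subseteq U_q$}.
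\end{equation}

Let $A$ be the direct product of the abelian groups $\aut(S_q)$ over all regular $q$. Let $M\leq A$ consist of the elements that, for every basic set $X$, stabilize the image of $X$ in $\prod S_q$. Here the product is over the regular $q$ with $X\subseteq U_q$.

\begin{lemm}\label{local}
The following statements hold in $\Gamma'$.
\begin{enumerate}
\tm{1} For regular $q$, the $q$-frames on a $U_q$-class are well-defined difference functions. They form exactly one orbit of $\aut(S_q)$.
\tm{2} If a family $\delta$ is admissible at $y$ and $\sigma\in A$, then $\sigma\delta$ is admissible at $y$ if and only if $\sigma\in M$.
\tm{3} Let $F\subseteq W$ and $|F|\leq t$. One can choose, for every regular $q$, a $q$-frame on each $U_q$-class meeting $F$ so that the resulting families are admissible at all vertices of~$F$.
\end{enumerate}
\end{lemm}

\begin{proof}
Make the same definitions in $\Gamma$. There the $q$-frames on a coset are precisely the maps $(x,y)\mapsto\sigma_q(y-x+L_q)$ with $\sigma_q\in\aut(S_q)$. A family of them is admissible at a vertex if and only if $(\sigma_q)\in M$. So all three statements hold in $\Gamma$; for the third, take every $\sigma_q$ to be the identity.

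Each statement is a first-order sentence in the relations $r(X)$ and $R_{q,g}$. Indeed, a quantifier over frames is a quantifier over pairs naming them. Quantifiers over basic sets, over their elements $g$ in Eq.~\eqref{adm}, and over $S_q$ and $A$ are finite conjunctions and disjunctions. Statement~(1) needs at most $6$ variables, Statement~(2) at most $2\Omega(n)+2$, and Statement~(3) at most $t(2\Omega(n)+1)+1$. By Eq.~\eqref{budget} and the transfer principle, they hold in~$\Gamma'$.
\end{proof}

\begin{prop}\label{global}
Statement~$(3)$ of Lemma~\ref{local} also holds for $F=W$.
\end{prop}

\begin{proof}
For every regular $q$, fix a reference $q$-frame on each $U_q$-class. Let $\delta^y$ be the family of reference frames on the classes of $y$. By Lemma~\ref{local}, the set
$$\eps(y)=\{\sigma\in A:~\sigma\delta^y\text{ is admissible at }y\}$$
is a coset of $M$. So $\eps$ is a function from $W$ to $B=A/M$.

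Let $B_q$ be the image of $\aut(S_q)$ in $B$, and let $I_q$ be the set of $\tau\in\Theta$ whose members do not divide $|U_q|$. Choosing frames amounts to choosing an element of $\aut(S_q)$ for each regular $q$ and each $U_q$-class. By Lemma~\ref{coord}, a choice admissible at all vertices of a set $F$ exists if and only if $\eps$ splits on $F$. Thus, $\eps$ splits on all sets of size at most $2^{\mu+1}$. By Lemma~\ref{breadth}, the hypothesis of Lemma~\ref{cube} holds with $m=\mu+1$. So $\eps$ splits on~$W$.
\end{proof}

\subsection{Construction of an isomorphism}

For regular $q$, the frames from Proposition~\ref{global} together define a map $\delta_q:r'(U_q)\to S_q$. For a class $\tau$ of singular numbers, fix a generator $e_\tau$ of the group $S_q$, $q\in\tau$. Define $\delta_q:r'(U_q)\to S_q$ by $\delta_q(y,z)=(z_\tau-y_\tau)e_\tau$ for all $q\in\tau$. In both cases $\delta_q$ is a difference function on each $U_q$-class.

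If $q,pq\in D$ are powers of a prime $p$, then
\begin{equation}\label{compat}
\delta_q(y,z)\equiv\delta_{pq}(y,z)\pmod{L_{pq}}\qquad\text{for all }(y,z)\in r'(U_q).
\end{equation}
To see this, consider the three cases of Lemma~\ref{chain}. In the first, both sides are zero. In the second, the congruence follows from Eq.~\eqref{adm}. In the third, $\delta_q=\delta_{pq}$.

Let $O_q$ be the largest subgroup of $G$ whose order is not divisible by $q$. It contains $L_q$, but need not be an $\cA$-subgroup.

\begin{lemm}\label{label}
There is a map $f:W\to G$ such that, for every $q\in D$,
\begin{equation}\label{diff}
f(z)-f(y)\equiv\delta_q(y,z)\pmod{O_q}\qquad\text{for all }(y,z)\in r'(U_q).
\end{equation}
\end{lemm}

\begin{proof}
Fix a prime $p$ dividing $n$. Going down through the powers $q\in D$ of $p$, we construct maps $f_q:W\to G/O_q$ such that $f_q$ satisfies Eq.~\eqref{diff} and lifts $f_{pq}$ when $pq\in D$.

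In every $U_q$-class, choose a vertex $y_0$. Let $f_q(y_0)$ be a lift of $f_{pq}(y_0)$ if $pq\in D$, and arbitrary otherwise. For $y$ in this class, put $f_q(y)=f_q(y_0)+\delta_q(y_0,y)$ modulo $O_q$. Eq.~\eqref{diff} holds for $f_q$ because $\delta_q$ is a difference function. The map $f_q$ lifts $f_{pq}$ by Eq.~\eqref{compat} and the inclusion $U_q\leq U_{pq}$.

The natural map $G\to\prod_pG/O_p$ is an isomorphism. So there is a map $f$ that lifts $f_p$ for all primes $p$ dividing $n$, and it has the required property.
\end{proof}

\begin{prop}\label{iso}
The map $f$ is an isomorphism from $\Gamma'$ to $\Gamma$.
\end{prop}

\begin{proof}
Let $X$ be a basic set, $(y,z)\in r'(X)$, and $g=f(z)-f(y)$. It suffices to show that $g\in X$. Indeed, $f$ is then injective, hence bijective, and it preserves both edges and nonedges. Let $V/L$ be the rigid section from Lemma~\ref{basic}, where $V=\langle X\rangle$.

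If $q\in D$ does not divide $|V|$, then $V\leq L_q$ and $\delta_q(y,z)=0$. By Eq.~\eqref{diff}, the order of $g$ is not divisible by $q$. Thus, $g\in V$.

Assume that $[g]<V$. Take a maximal proper $\cA$-subgroup $H$ of $V$ containing $g$, and a number $q$ covered by $V/H$. Then $V=H+V_q\leq L_q^+\leq U_q$ and $V\nleq L_q$. So $\delta_q(y,z)=h+L_q$ for some $h\in U_q\setminus L_q$. We claim that there is $q'\sim q$ with $\delta_{q'}=\delta_q$ and $h\notin O_{q'}$. If $q$ is a regular power of $p$, take $q'=q$; this works because $S_q$ is a $p$-group and the $p$-part of $|L_q|$ is $q/p$. If $q$ is singular, take any $q'\in D$ dividing the order of $h$ but not $|L_q|$; it is covered by $L_q^+/L_q$, so $q'\sim q$. Now Eq.~\eqref{diff} gives $g\notin O_{q'}$. However, $g\in H\leq L_q=L_{q'}\leq O_{q'}$, a contradiction. Thus, $[g]=V$.

Finally, let $g'\in X$ be an element provided by Eq.~\eqref{adm} for the pair $(y,z)$. Every $q$ covered by $V/L$ is regular and satisfies $V\leq U_q$. So $g-g'\in O_q$ for all such $q$, by Eq.~\eqref{diff}. Since $g-g'\in V$, its order divides $|L|$. Hence $g\in X+L$, and $g\in X$ by Lemma~\ref{basic}.
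\end{proof}

This completes the proof of Theorem~\ref{main1}.

\subsection{Proof of Corollary~\ref{main2}}

Let $P_m$ be the product of the first $m$ primes. If $\mu(n)=m$, then $n\geq P_m^2$, and $\mu(P_m^2)=m$. Since $\ln P_m=(1+o(1))m\ln m$, we obtain
$$\max_{n\leq x}\mu(n)=\Bigl(\frac12+o(1)\Bigr)\frac{\ln x}{\ln\ln x}.$$
By Theorem~\ref{main1}, $\log_2d(n)=\mu(n)+O(\log\log x)$ for all $2\leq n\leq x$, and the corollary follows.

\section{Proof of Theorem~\ref{main4}}

Put $k=\lfloor l/72\rfloor$; we may assume that $k\geq2$. By~\cite{MSS}, some iterated $2$-lift of $K_{3,3}$ is a simple cubic bipartite graph with $2l$ vertices and second eigenvalue at most $2\sqrt2$. Let $Q$ and $\Lambda$ be its vertex and edge sets, and $\partial u$ the set of edges at $u$. The standard eigenvalue bound for cuts gives
$$|\partial F|\geq\tfrac12(3-2\sqrt2)|F|\geq|F|/12\qquad\text{for }|F|\leq l.$$
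So Lemma~\ref{extend} applies with $w=l/24\geq3k$.

Split $\Lambda$ into three perfect matchings, and label the edges of the $i$th one by the pairs $(i,j)$, $0\leq j<l$. We identify a vertex $u$ with the triple $(u_1,u_2,u_3)$ for which $\partial u=\{(1,u_1),(2,u_2),(3,u_3)\}$.

Let $(p_1,p_2,p_3)=(3,5,7)$ and $G=\prod_i\Z_{p_i^l}$. For a nonzero $x_i\in\Z_{p_i^l}$, let $v(x_i)$ be the position of its lowest nonzero digit in base $p_i$, and $\chi_i(x_i)$ the Legendre symbol of this digit. Put $v(0)=\infty$ and $v(x)=(v(x_1),v(x_2),v(x_3))$. For $\eps:Q\to\{\pm1\}$, let
$$T_\eps=\{x\in G:~v(x)\in Q,\ \chi_1(x_1)\chi_2(x_2)\chi_3(x_3)=\eps(v(x))\}.$$
Since $105\equiv1\pmod4$, we have $T_\eps=-T_\eps$. Fix $\eps$ taking the value $-1$ exactly once, and write $T_1$ for the set defined by the constant function~$1$.

\begin{lemm}\label{noniso}
The graphs $\cay(G,T_1)$ and $\cay(G,T_\eps)$ are not isomorphic.
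\end{lemm}

\begin{proof}
Otherwise, a generalized multiplier maps $T_1$ onto $T_\eps$ by Lemma~\ref{muz}. It preserves $v$ and multiplies $\chi_i(x_i)$ by a sign $\sigma(i,j)$ depending only on $i$ and $j=v(x_i)$. So $\eps(u)=\prod_{\ell\in\partial u}\sigma(\ell)$ for all $u\in Q$. Every edge has two ends, and hence $\prod_u\eps(u)=1$, a contradiction.
\end{proof}

\begin{lemm}\label{equiv2}
We have $\cay(G,T_1)\equiv_k\cay(G,T_\eps)$.
\end{lemm}

\begin{proof}
For $\sigma:\Lambda\to\{\pm1\}$, a \emph{$\sigma$-map} is a coordinatewise permutation $g=(g_1,g_2,g_3)$ of $G$ such that, for all $i$ and all $x_i\neq y_i$,
$$v(g_i(x_i)-g_i(y_i))=v(x_i-y_i),\qquad\chi_i(g_i(x_i)-g_i(y_i))=\sigma(i,v(x_i-y_i))\,\chi_i(x_i-y_i).$$
The composition of a $\sigma$-map and a $\sigma'$-map is a $\sigma\sigma'$-map. For $Z\subseteq G$, put
$$I(Z)=\{(i,v(x_i-y_i)):~x,y\in Z,\ 1\leq i\leq3,\ x_i\neq y_i\}.$$
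In an ultrametric space, $k$ points determine fewer than $k$ nonzero distances. So $|I(Z)|\leq3k\leq w$ if $|Z|\leq k$.

Let $Z$ be the set of pebbled vertices of the first graph. Duplicator maintains the following condition: the position is a restriction of a $\sigma$-map $g$ such that $\sigma$ is consistent on $I(Z)$. Initially, she takes the identity map. Such a position is a partial isomorphism. Indeed, if $x,y\in Z$ and $u=v(x-y)\in Q$, then $\partial u\subseteq I(Z)$, and so $\prod_{\ell\in\partial u}\sigma(\ell)=\eps(u)$. Lifting a pair of pebbles preserves the condition, so we may assume that $|Z|<k$.

Let $(i,j)\notin I(Z)$. If the $i$th coordinates of two elements of $Z$ are congruent modulo $p_i^j$, then they have the same digit in position $j$. Fix a nonresidue $\nu$ modulo $p_i$. Let $h_{ij}$ be the permutation of $G$ that changes only the digit $d$ of $x_i$ in position $j$, by the rule
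$$d\mapsto c+\nu(d-c)\pmod{p_i}.$$
Here $c$ depends only on $x_i$ modulo $p_i^j$, and it is chosen so that $Z$ is fixed pointwise. Then $h_{ij}$ is a $\sigma'$-map, where $\sigma'$ equals $-1$ exactly at $(i,j)$.

Partition $G$ into cells, putting $z$ and $z'$ in one cell if $v(z-x)=v(z'-x)$ for all $x\in Z$. Every $h_{ij}$ maps each cell onto itself. For a cell $\Delta$, the set $I'=I(Z\cup\{z\})$ does not depend on $z\in\Delta$. By Lemma~\ref{extend}, the restriction of $\sigma$ to $I(Z)$ has a consistent extension to $I'$. Let $h_\Delta$ be a product of the $h_{ij}$ over those $(i,j)\in I'$ at which this extension differs from $\sigma$.

Duplicator plays the map that equals $g\circ h_\Delta$ on each cell $\Delta$. It is a bijection because $h_\Delta(\Delta)=\Delta$. If Spoiler chooses a vertex of $\Delta$, then $g\circ h_\Delta$ witnesses the condition for the new position.
\end{proof}

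Lemmas~\ref{noniso}, \ref{equiv2}, and~\ref{game} give $d_c(105^l)\geq k$. For every large $x$, there is $l=3\cdot2^j$ with $\sqrt x\leq105^l\leq x$. Together with Eq.~\eqref{wp}, this proves the second statement of Theorem~\ref{main4}.

\begin{thebibliography}{99}

\bibitem{ABD} A.~Atserias, A.~Bulatov, A.~Dawar, \emph{Affine systems of equations and counting infinitary logic}, Theoret. Comput. Sci., \textbf{410} (2009), 1666--1683.

\bibitem{Ba} L.~Babai, \emph{On the order of uniprimitive permutation groups}, Ann. of Math., \textbf{113} (1981), 553--568.

\bibitem{BW} E.~Ben-Sasson, A.~Wigderson, \emph{Short proofs are narrow---resolution made simple}, J. ACM, \textbf{48} (2001), 149--169.

\bibitem{CFI} J.-Y.~Cai, M.~F\"urer, N.~Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica, \textbf{12} (1992), 389--410.

\bibitem{CP} G.~Chen, I.~Ponomarenko, \emph{Coherent configurations}, Central China Normal University Press, Wuhan (2019).

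\bibitem{EP0} S.~Evdokimov, I.~Ponomarenko, \emph{On a family of Schur rings over a finite cyclic group}, St. Petersburg Math. J., \textbf{13} (2002), 441--451.

\bibitem{EP1} S.~Evdokimov, I.~Ponomarenko, \emph{Circulant graphs: recognizing and isomorphism testing in polynomial time}, St. Petersburg Math. J., \textbf{15} (2004), 813--835.

\bibitem{EP2} S.~Evdokimov, I.~Ponomarenko, \emph{Schurity of S-rings over a cyclic group and generalized wreath product of permutation groups}, St. Petersburg Math. J., \textbf{24} (2013), 431--460; arXiv:1012.5393.

\bibitem{EP3} S.~Evdokimov, I.~Ponomarenko, \emph{On the separability problem for circulant S-rings}, St. Petersburg Math. J., \textbf{28} (2017), 21--35.

\bibitem{Han} T.~S.~Han, \emph{Nonnegative entropy measures of multivariate symmetric correlations}, Inform. and Control, \textbf{36} (1978), 133--156.

\bibitem{He} L.~Hella, \emph{Logical hierarchies in PTIME}, Inform. and Comput., \textbf{129} (1996), 1--19.

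\bibitem{LM1} K.~H.~Leung, S.~H.~Man, \emph{On Schur rings over cyclic groups, II}, J. Algebra, \textbf{183} (1996), 273--285.

\bibitem{LM2} K.~H.~Leung, S.~H.~Man, \emph{On Schur rings over cyclic groups}, Israel J. Math., \textbf{106} (1998), 251--267.

\bibitem{MSS} A.~Marcus, D.~Spielman, N.~Srivastava, \emph{Interlacing families I: Bipartite Ramanujan graphs of all degrees}, Ann. of Math., \textbf{182} (2015), 307--325.

\bibitem{Mu} M.~Muzychuk, \emph{A solution of the isomorphism problem for circulant graphs}, Proc. London Math. Soc., \textbf{88} (2004), 1--41.

\bibitem{Po} I.~Ponomarenko, \emph{On the WL-dimension of circulant graphs of prime power order}, arXiv:2206.15028 (2022).

\bibitem{Ry} G.~Ryabov, \emph{Classification of abelian Schur groups I}, arXiv:2602.14215 (2026).

\bibitem{Wi} H.~Wielandt, \emph{Finite permutation groups}, Academic Press, New York--London (1964).

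\bibitem{WP} Y.~Wu, I.~Ponomarenko, \emph{On the Weisfeiler--Leman dimension of circulant graphs}, arXiv preprint (2024).

\bibitem{WRP} Y.~Wu, Q.~Ren, I.~Ponomarenko, \emph{A lower bound for the Weisfeiler--Leman dimension of circulant graphs}, arXiv preprint (2025).

\end{thebibliography}

\end{document}
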